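\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{\bf On the global synchronization of coupled forced negative conductance circuits: Exact thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Exact coupling thresholds are derived for the global complete synchronization of forced negative conductance circuits. At the parameters of the Inaba-Mori type attractor, an arbitrary resistor network of response circuits synchronizes globally with a drive if and only if $\epsilon\mu>0.7849$. Here $\epsilon$ is the coupling strength and $\mu$ is the least eigenvalue of the grounded Laplacian. This threshold is out of reach of every criterion that uses only the slope bounds of the diode. At the parameters of the Murali-Lakshmanan-Chua type attractor, the threshold for two circuits that is uniform over all sinusoidal forces is the root of an explicit equation, and lies between $0.34$ and $0.35$. In both cases the numerically reported loss of synchronization at strong coupling does not occur.
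\end{abstract}

\section{Introduction}

Complete synchronization (CS) of chaotic systems \cite{PC90} is usually tested with the \emph{Master Stability Function} (MSF) \cite{PC98}. The test concerns small errors along a typical trajectory, and unstable periodic orbits can spoil synchronization even when it is passed \cite{HCP}. Sivaganesh \cite{S} computed MSFs for two unidirectionally coupled Forced Negative Conductance (FNC) circuits \cite{T}. For coupling through the capacitor voltage he reported the stable range $0.2667<\epsilon<0.77873$ for the Inaba-Mori type attractor, and $0.0245<\epsilon<13.9549$ for the Murali-Lakshmanan-Chua (MLC) type attractor. Analytical studies of related circuits \cite{SA,SAS} examine the difference system with both circuits in the same linear region. They do not control the growth of errors caused by switching between regions.

Rigorous global conditions are available from passivity \cite{WC}, also for driven networks \cite{CLL}, and from the circle criterion \cite{CC}. For two second-order circuits, the best condition based on the slope bounds of the nonlinearity comes from the worst-trajectory method for planar switched systems \cite{PR,ML,BBM}. All these conditions are sufficient only. The multipliers of Popov and of Zames and Falb \cite{ZF} improve on them for the stability of an equilibrium, but in general do not apply to the difference of two solutions \cite{KS}; see \cite{HDC} for recent work on forced systems. For two FNC circuits the three methods give the thresholds in the first three rows below.
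\begin{center}
\begin{tabular}{lcc}
\hline
 & Inaba-Mori type & MLC type\\
\hline
Passivity & $1.0436$ & $1.0436$\\
Circle criterion & $\approx0.91$ & $\approx0.76$\\
Worst trajectory, $\epsilon_*$ & in $(0.79,0.80)$ & in $(0.34,0.35)$\\
This paper & $0.7849$, exact, extends to networks & $\epsilon_*$, sharp for sinusoids\\
\hline
\end{tabular}
\end{center}

In this paper, the threshold in the Inaba-Mori case is found exactly, for any number of responses joined by any resistor network. The proof uses a time-varying multiplier of Popov type that follows the conduction cycle of the drive. In the MLC case we show that a pure sine wave produces the worst switching sequence, so the worst-trajectory condition cannot be improved. No simulation is used; all decimal constants in the proofs are values of elementary expressions.

Sec.~\ref{sec:2} gives the equations and rules out three of the four coupling schemes. The main theorem is proved in Sec.~\ref{sec:3}. The MLC case is treated in Sec.~\ref{sec:4}.

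\section{Circuit Equations}\label{sec:2}

Write $z^+=\max(z,0)$. The drive circuit is
\begin{equation}\label{drive}
\dot x=y+g(x),\qquad \dot y=-x-ay+u(t),\qquad g(x)=bx-c(x-1)^+,
\end{equation}
with $b=1.0436$, $c=30.451$ and a continuous force $u$. In \cite{S}, $u=f\sin\omega t$ with $\omega=0.827$. The Inaba-Mori type attractor has $(a,f)=(0.2587,0.37)$ and the MLC type attractor has $(a,f)=(0.9918,0.163)$. We put
\[
D=1-ab,\qquad \Omega=\sqrt{1-a^2}.
\]
The $N$ response circuits are
\[
\dot x_i=y_i+g(x_i)+\epsilon\Big[G_{i0}(x-x_i)+\sum_{j=1}^N G_{ij}(x_j-x_i)\Big],\qquad
\dot y_i=-x_i-ay_i+u(t),
\]
where $\epsilon\ge0$, $G_{i0}\ge0$ and $G_{ij}=G_{ji}\ge0$. The grounded Laplacian $M$ is the symmetric matrix with
\begin{equation}\label{M}
\ip{\psi}{Me}=\sum_iG_{i0}\psi_ie_i+\sum_{1\le i<j}G_{ij}(\psi_i-\psi_j)(e_i-e_j).
\end{equation}
Its least eigenvalue $\mu$ is positive exactly when every response is joined to the drive by a path. The $1\to1$ coupling of \cite{S} is the case $N=1$, $M=\mu=1$.

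Let $z=x-1$, $e_i=x_i-x$ and $d_i=y_i-y$. The errors obey
\begin{equation}\label{err}
\dot e=d+be-\epsilon Me-w,\qquad \dot d=-e-ad,\qquad w_i=c\,[(z+e_i)^+-z^+].
\end{equation}
With $v=e+ad$ and $K=\epsilon M-(b-a)I$, this becomes
\begin{equation}\label{dv}
\dot d=-v,\qquad \dot v=(\Omega^2+aK)d-Kv-w.
\end{equation}
We say that \emph{global CS} holds if, for every solution of the drive, the zero error is Lyapunov stable and attracts all initial errors.

\begin{proposition}
For both parameter sets of \cite{S}, the $1\to2$, $2\to1$ and $2\to2$ couplings of two circuits give global CS for no value of $\epsilon$.
\end{proposition}

\begin{proof}
The drive has a sinusoidal solution of amplitude $f/|D-\omega^2-i(b-a)\omega|<0.6$, on which the diode never conducts. Near it the error equation is linear. Its matrix is
$\left(\begin{smallmatrix}b&1\\-1&-a\end{smallmatrix}\right)$
with $\epsilon$ subtracted from the coupled entry. For an off-diagonal entry the trace is $b-a>0$. For $2\to2$ coupling, asymptotic stability requires $b<a+\epsilon<1/b$, which is impossible because $b>1$.
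\end{proof}

\section{Synchronization of Inaba-Mori type attractors}\label{sec:3}

In this section $a=0.2587$, so that $D=0.73002\ldots$ and $\Omega=0.96595\ldots$

\begin{theorem}\label{main}
Fix any continuous force with $|u|\le0.37$, for example $u=0.37\sin0.827t$, and any network as in Sec.~\ref{sec:2}. Global CS holds if and only if
\[
\epsilon\mu>b-a=0.7849.
\]
In that case each drive solution has constants $C_0,\lambda>0$ such that $|(e,d)(t)|\le C_0e^{-\lambda t}|(e,d)(0)|$ for all initial errors.
\end{theorem}

The estimate passes to the variational equation. Hence the MSF of the $1\to1$ coupling is negative for every $\epsilon>0.7849$, and the stable range has no upper bound.

The idea of the proof is as follows. A Popov-type energy of the errors can grow only near the instants at which the diode of the drive starts to conduct. Each such instant is followed by a long interval of strong conduction, and the loss in that interval exceeds the gain.

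\subsection{The cycle of the drive}

With $q=y+b$ and $F=D-u$, Eq.~\eqref{drive} reads
\[
\dot z=q+bz-cz^+,\qquad \dot q=-z-aq-F,\qquad 0.36<F<1.101.
\]
For $z<0$ this gives
\begin{equation}\label{off}
\ddot z=(b-a)\dot z-Dz-F.
\end{equation}
The characteristic roots are $\gamma\pm i\nu$, with $\gamma=0.39245$, $\nu=0.7589\ldots$ and $e^{\pi\gamma/\nu}\approx5.076$.

Put $\theta(s)=e^{-\gamma s}\sin(\nu s)/\nu$ and $x_*(t)=\int_0^\infty\theta(s)u(t+s)\,ds$. Summation over half periods, with $\max\theta<0.665$, gives
\[
\int_0^\infty|\theta|=\frac1D\coth\frac{\pi\gamma}{2\nu}<2.05,\qquad
\int_0^\infty|\theta'|=\frac{2\max\theta}{1-e^{-\pi\gamma/\nu}}<1.66.
\]
Thus $|x_*|<0.76$, and $x_*$ is a solution of the drive that never conducts. Also $a\dot x_*+Dx_*<0.72<D$, so along $x_*$ we have
\begin{equation}\label{safe}
z<0\quad\text{and}\quad a\dot z\le D|z|.
\end{equation}
Every other solution reaches $z\ge0$, since otherwise it would differ from $x_*$ by a growing oscillation.

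\begin{lemma}\label{cycle}
After a finite time, every drive solution other than $x_*$ repeats a cycle made of a descent in $z<0$, an ascent to $z=0$, and a conduction interval. Place $t=0$ at the end of any such ascent and let $q_0=\dot z(0)$. Then:
\begin{enumerate}
\item[(i)] $q_0>3$, the ascent lasts longer than $1/2$, and on it $\dot z\le q_0$ and $|t|\dot z\le|z|$;
\item[(ii)] $z>0$ on $(0,4/3]$, and $\dot z\le0$ from $t=1/6$ until the next ascent;
\item[(iii)] $cz\ge q_0/4$ on $[1/6,4/3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c'=c-b$. While $z>0$ we have $\frac{d}{dt}(q+az)\le-F$ and $\dot z\le q+az$. So conduction ends in finite time, at a point with $z=0$, $\dot z\le0$, and a descent begins.

On the descent, the speed $U$ as a function of the depth $h=-z$ satisfies
$\frac{d}{dh}\frac{U^2}{2}=(b-a)U-Dh+F$.
Compare it with the arc that starts from rest and has $F\equiv0.36$. The differential inequality is strict, so the descent reaches a depth of at least $(0.36/D)(1+e^{\pi\gamma/\nu})>2.99$. Comparison with $F\equiv1.101$ shows that the depth is finite. At the turning point $\ddot z>0$.

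Compare the ascent in the same way with the arc that starts from rest at $z=-2.99$ and has $F\equiv1.101$:
\[
\bar z(s)=-\frac{1.101}{D}-\Big(2.99-\frac{1.101}{D}\Big)e^{\gamma s}\Big(\cos\nu s-\frac\gamma\nu\sin\nu s\Big).
\]
This arc has positive acceleration for $\nu s\le1.5$. At $\nu s=1.5$ it has $\bar z<-0.07$ and speed above $3.08$. At each level the true ascent has greater speed and hence, by \eqref{off}, greater acceleration. Eq.~\eqref{off} also gives $\ddot z>0$ on the ascent wherever $z\le-2.99$ or $\dot z\ge3$. So $z$ is convex on the whole ascent and $q_0>3$. Convexity gives the two inequalities in (i). If the ascent lasts a time $T$, then $\ddot z\le q_0(b-a+DT)$ on it. Hence $1\le T(b-a+DT)$, and $T>1/2$.

For $t>0$, as long as $q>0$, we have $q\le q_0$ and $0<z\le q_0/c'$. Therefore $\dot q\ge-aq-0.402q_0$, and
\[
q/q_0\ge(1+0.402/a)e^{-at}-0.402/a>1/4\qquad(0\le t\le4/3).
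\]
On this interval $\sigma=\dot z/q\le1$ satisfies
$\dot\sigma=(1-\sigma)\dot q/q-c'\sigma\le-a-(c'-a)\sigma$.
So $\sigma<0$ once $t>\ln(c'/a)/(c'-a)$, and this time is less than $1/6$. Then $cz\ge c'z\ge q$, which is (iii). Finally, $\dot z$ cannot return to zero while $z>0$, because $\ddot z=\dot q<0$ at such a point.
\end{proof}

We call the interval $[-1/2,4/3]$ of each cycle its \emph{window}. By Lemma~\ref{cycle} the windows are disjoint. Since $2a<D$, at each time between windows either $\dot z\le0$ or \eqref{safe} holds.

\subsection{The energy of the errors}

Assume $\epsilon\mu>b-a$, so that $K$ is positive definite. In each window let $m(t)=q_0\min(1,e^{-ct})$ and
\[
\beta(t)=1+2t\ \text{ on }[-\tfrac12,0],\qquad
\beta(t)=1\ \text{ on }[0,\tfrac16],\qquad
\beta(t)=2(\tfrac23-t)\ \text{ on }[\tfrac16,\tfrac23].
\]
At all other times let $\beta=0$. For each response, with its index omitted, define
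\[
\xi=\min(w,m),\qquad \chi=a\beta\xi,\qquad \psi=aw-\chi=a(1-\beta)w+a\beta(w-m)^+.
\]
Outside the windows this means $\chi=0$ and $\psi=aw$. As a function of $e$, $\psi$ is nondecreasing and vanishes at $0$. Its primitive is
\[
\Psi(t,e)=a(1-\beta)B+a\beta B_m\ge0,\qquad B=\int_0^ew\,de,\qquad B_m=\frac{[(w-m)^+]^2}{2c}\le B.
\]
The derivative $J=\partial B/\partial z=w-ce\,\mathbf 1_{z>0}$ is nonnegative, because $z^+$ is convex. Directly from the definition of $w$, we have $we\ge w^2/c$ and
\begin{equation}\label{facts}
J=w\ge0,\quad we=w|z|+\frac{w^2}{c}\quad(z<0);\qquad\qquad B=we-\frac{w^2}{2c}\quad(z>0).
\end{equation}
At fixed $e$,
\begin{equation}\label{Psit}
\partial_t\Psi=-a\dot\beta(B-B_m)+a(1-\beta)J\dot z+a\beta(w-m)^+\big(\dot z\,\mathbf 1_{z<0}-\dot m/c\big).
\end{equation}

The energy is
\[
V=\tfrac12|v|^2+\tfrac12\ip{d}{(\Omega^2+aK)d}+\sum_i\Psi(t,e_i).
\]
By \eqref{dv}, its quadratic part has derivative $-\ip{Kv}{v}-\ip wv$. By \eqref{M} and monotonicity, $\ip{\psi}{Me}\ge0$. Using \eqref{err} for $\dot e$, we obtain almost everywhere
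\begin{equation}\label{Vdot}
\dot V\le-\ip{Kv}{v}-\ip\chi d-D\ip we-b\ip\chi e-\ip\psi w+\sum_i\partial_t\Psi(t,e_i).
\end{equation}
Between windows, and at all times along $x_*$, we have $\chi=0$. There $\partial_t\Psi=aJ\dot z\le Dwe$, either because $\dot z\le0$ or by \eqref{safe} and \eqref{facts}. Hence
\begin{equation}\label{between}
\dot V\le-a|w|^2.
\end{equation}

\subsection{The balance over one window}

\begin{lemma}\label{window}
Over each window, $\;V(4/3)-V(-1/2)\le-0.0003\int_{-1/2}^{4/3}|w|^2\,dt$.
\end{lemma}

\begin{proof}
\emph{Step 1: removal of the term $\ip\chi d$.}
Split the window into $I_1=[-1/2,2/3]$ and $I_2=[2/3,4/3]$. Note that $\chi=0$ on $I_2$. Define the $C^1$ function
\[
n(t)=\sin\Omega(1-t)\ \text{ on }I_1,\qquad
n(t)=\frac{1-\cos\Omega(4/3-t)}{2\sin(\Omega/3)}\ \text{ on }I_2,
\]
and put $r=an-\dot n$ and $\ell=\ddot n+\Omega^2n$. Then $\ell=0$ on $I_1$ and $\ell=\Omega^2/(2\sin(\Omega/3))<1.48$ on $I_2$. We have $n(0)>0.82$ and $n(1/6)>0.72$, and $n$ is decreasing and concave on $I_1$. Therefore
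\begin{equation}\label{nb}
n\ge0.82\ \text{ on }[-\tfrac12,0],\qquad n\ge0.72\,\beta\ \text{ on }I_1.
\end{equation}
With $\chi/n$ read as zero on $I_2$, let
\[
C(t)=\int_{-1/2}^t\frac\chi n,\qquad \eta=rC,\qquad \zeta=(n-ar)C,\qquad P=\Omega^2(\Omega^2+aK)^{-1}.
\]
The function $S=\ip{\eta}{Pv}+\ip\zeta d$ vanishes at both ends of the window. From $P\dot v=\Omega^2d-PKv-Pw$ and $I-P=aPK/\Omega^2$ we get
\[
\dot S=\ip{\dot\eta-\zeta}{e+ad}+\ip{\Omega^2\eta+\dot\zeta}{d}-\ip\eta{Pw}-\ip{\eta+a\dot\eta/\Omega^2}{PKv}.
\]
The definitions give $\dot\eta-\zeta=(r/n)\chi-\ell C$ and $a(\dot\eta-\zeta)+\Omega^2\eta+\dot\zeta=\chi$. Add $\dot S$ to \eqref{Vdot} and use $aw=\psi+\chi$. The terms in $d$ cancel, and $\dot V+\dot S\le\sum_i\Delta_i+Q$, where
\begin{align*}
\Delta&=-Dwe+(r/n-b)\chi e-\ell C(e-w/c)+\partial_t\Psi-\psi\chi/a,\\
Q&=-\ip{Kv}v-\ip{\eta+a\dot\eta/\Omega^2}{PKv}-|\psi|^2/a-\ip{P\eta+\ell C/c}{w}.
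\end{align*}
We bound $\Delta$ circuit by circuit, and $Q$ in the eigenmodes of the network.

\medskip
\emph{Step 2: $\Delta\le-0.011\,w^2$.}
On $I_1$ put $s=1-t$. Then $r/n=a+\Omega\cot\Omega s\le a+1/s$, $\beta\le2(s-1/3)$ and $0\le\chi e\le a\beta we$. Moreover
\[
2a\Big(s-\frac13\Big)\Big(\frac1s-(b-a)\Big)\le2a\Big(1-\sqrt{(b-a)/3}\Big)^2<0.124.
\]
So the first two terms of $\Delta$ sum to at most $-0.6\,we$.

The last bracket in \eqref{Psit} is at most $m$, by Lemma~\ref{cycle}(i) for $t<0$ and by the definition of $m$ for $t>0$. Also $a\beta m(w-m)^+\le\psi\chi/a$. Indeed $\psi\chi\ge0$ always, and for $w>m$ we have $\chi=a\beta m$ and $\psi\ge a(w-m)$. Thus on $I_1$
\[
\Delta\le-0.6\,we-a\dot\beta(B-B_m)+a(1-\beta)J\dot z.
\]
We apply \eqref{facts} and Lemma~\ref{cycle} on three subintervals.
\begin{itemize}
\item For $t<0$, $\dot\beta>0$ and $a(1-\beta)J\dot z=2a|t|\dot zw\le2a|z|w$. So $\Delta\le-0.6\,w^2/c$.
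\item For $0<t<1/6$, $\beta=1$. So $\Delta\le-0.6\,w^2/c$.
\item For $1/6<t<2/3$, $\dot z\le0$. So $\Delta\le-0.6\,we+2aB\le-(0.6-a)w^2/c$.
\end{itemize}
On $I_2$, $C$ is constant. From $\xi\le m$ and \eqref{nb}, each of its components satisfies
\[
\ell C\le1.48\,aq_0\Big(\frac1{4\cdot0.82}+\frac1{0.72\,c}\Big)<0.14\,q_0<\frac{Dq_0}4\le Dcz.
\]
Here $\dot z\le0$, so $\Delta\le-Dw^2/c-(Dw+\ell C)(e-w/c)$. The factor $e-w/c$ is nonpositive, and it vanishes unless $w=-cz$. Hence $\Delta\le-Dw^2/c$. Since $(0.6-a)/c>0.011$, the claim follows.

\medskip
\emph{Step 3: $\int Q\le0.0107\int_{I_1}|\xi|^2$.}
The relations among $\xi,\chi,\psi,w,C,\eta$ used in this step are linear with scalar coefficients. So it suffices to treat one component in an orthonormal eigenbasis of $K$. Let $k>0$ and $p\in(0,1)$ be the eigenvalues of $K$ and $P$, and note that $p^2k=p(1-p)\Omega^2/a$. Substitute $w=(\psi+\chi)/a$, use $\ell\chi=0$, and complete the squares in $v$ and $\psi$:
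\[
aQ\le\tfrac14p(1-p)\Omega^2\big(\eta+a\dot\eta/\Omega^2\big)^2+\tfrac14\big(p\eta+\ell C/c\big)^2-p\eta\chi.
\]
Over the window $\int\eta\dot\eta=0$, and $p^2+p(1-p)\Omega^2\le p$. On $I_1$ we have $\eta\chi=rnC\dot C$ and $\frac{d}{dt}(rn)=n^2-r^2$. With $C_1=C(2/3)$, integration by parts gives
\begin{align}
a\int Q\le{}&\int_{I_1}\Big(\frac{n^2}2-\frac{r^2}4\Big)^+C^2+\frac{a^2}{16\Omega^2}\int_{I_1}\dot\eta^2+\frac{1.48^2}{6c^2}\,C_1^2\notag\\
&+pC_1^2\left[\int_{I_2}\Big(\frac{r^2}4+\frac{a^2\dot r^2}{4\Omega^2}+\frac{\ell r}{2c}\Big)-\frac{(rn)(2/3)}2\right].\label{Qb}
\end{align}
On $I_2$, $|\dot r|\le\Omega/(2\sin(\Omega/3))<1.53$, so $|r|\le1.53(4/3-t)$. The integral in the square bracket is thus at most $0.058+0.028+0.009$. As $(rn)(2/3)/2>0.157$, the bracket is negative and can be dropped.

Let $W=\int_{I_1}\xi^2$. By \eqref{nb} and the Cauchy--Schwarz inequality, $C(t)^2\le a^2\Lambda(t)W$, where
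\[
\Lambda(t)=(1+2t)^3/4\quad(t\le0),\qquad \Lambda(t)=1/4+2t\quad(t\ge0).
\]
On $I_1$ we have $r=\cos(\Omega(1-t)-\arcsin a)$. The function $n^2/2-r^2/4$ decreases there, at a rate of at most $3\Omega/4<0.73$. At $t=0.3$ it is negative, since $n^2/2<0.196$ and $r^2/4>0.209$. So the first term of \eqref{Qb}, divided by $a$, is at most
\[
0.73\,aW\int_{-1/2}^{0.3}(0.3-t)\Lambda\,dt=0.73\,aW\cdot0.03275<0.0062\,W.
\]
Next, $\dot r^2\le1$ on $[-1/2,0]$ and $\dot r^2\le0.4$ on $[0,2/3]$. In the norm of $L^2(I_1)$,
\[
\|\dot\eta\|\le\|\dot C\|+\|\dot rC\|\le a\sqrt W\left(\frac1{0.72}+\sqrt{\frac1{32}+0.4\cdot\frac{11}{18}}\right)<1.915\,a\sqrt W.
\]
So the second term, divided by $a$, is at most $0.0043\,W$. The third, divided by $a$, is at most $0.0004\,a\Lambda(2/3)W\le0.0002\,W$. The three bounds add up to $0.0107\,W$, and summation over the modes proves the claim.

\medskip
Since $|\xi_i|\le|w_i|$ for every circuit, Steps 1--3 give the lemma.
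\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $w=0$, Eq.~\eqref{dv} splits into modes with characteristic polynomials $\lambda^2+k\lambda+\Omega^2+ak$, where $k$ runs over the eigenvalues of $K$. If $\epsilon\mu\le b-a$, some $k$ is nonpositive and its mode is not asymptotically stable. Small errors about $x_*$ have $w=0$, so global CS fails.

Let $\epsilon\mu>b-a$ and $X=(e,d)$. Let $t_0$ be the start of the first window, or $t_0=0$ if the drive is $x_*$. We have $0\le V\le{\rm const}\,|X|^2$ and $|\dot X|\le{\rm const}\,|X|$. In particular $|X|$ changes by a bounded factor within a window. Eq.~\eqref{between} and Lemma~\ref{window} now give $\int_t^\infty|w|^2\le{\rm const}\,|X(t)|^2$ for all $t\ge t_0$. The linear part of \eqref{dv} is exponentially stable, so
\[
Y(t):=\int_t^\infty|X|^2\le{\rm const}\,|X(t)|^2=-{\rm const}\,\dot Y(t).
\]
Hence $Y$ decays exponentially. The bound on $|\dot X|$ gives $|X(t)|^2\le{\rm const}\,Y(t)$, and it also covers the interval $[0,t_0]$.
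\end{proof}

\section{Synchronization of MLC type attractors}\label{sec:4}

In this section $N=1$, $M=1$ and $k=\epsilon-(b-a)$. Since $0\le w/e\le c$, both the error and its linearization solve
\begin{equation}\label{sw}
\dot d=-v,\qquad \dot v=\Omega^2d-\kappa(t)e,\qquad e=v-ad,\qquad k\le\kappa(t)\le k+c.
\end{equation}
For $0\le k\le a$, define $\varrho>1$ and $\vartheta\in(0,\pi/2)$ by $\varrho+1/\varrho=k+c-2a$ and $\cos\vartheta=a-k/2$.

Start from $(d,v)=(1,0)$ with $\kappa=k+c$. The decay rates are $a+\varrho^{\pm1}$, and $e$ first vanishes at the time $\tau_1$ below, when $d=(1+a/\varrho)\exp[-(a+1/\varrho)\tau_1]$. Continue with $\kappa=k$. The roots are now $-k/2\pm i\sin\vartheta$, and $v$ first vanishes after a further time $\tau_0$. These times are
\[
\tau_1=\frac{1}{\varrho-1/\varrho}\ln\frac{\varrho(a\varrho+1)}{\varrho+a},\qquad
\tau_0=\frac1{\sin\vartheta}\Big(\pi-\arctan\frac{a\sin\vartheta}{1-a\cos\vartheta}\Big).
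\]
On the second arc $v^2-kvd+(\Omega^2+ak)d^2$ decays at the rate $k$. So this half turn, which we call $\Gamma$, ends at $(-R,0)$ with
\begin{equation}\label{R}
R(\epsilon)=\frac{1+a/\varrho}{\sqrt{\Omega^2+ak}}\,\exp\Big[-\Big(a+\frac1\varrho\Big)\tau_1-\frac{k\tau_0}2\Big].
\end{equation}

For both values of $a$, $R$ is strictly decreasing. Indeed, $k\tau_0/2$ is the product of $(a-\cos\vartheta)/\sin\vartheta$ and $\tau_0\sin\vartheta$, which are nonnegative and increase with $k$. The square root contributes at most $-a/2$ to $d\ln R/dk$. The two factors containing $\varrho$ contribute at most $(d\varrho/dk)\ln\varrho/(\varrho-1)^2<0.005$, because $\varrho>28$.

For $a=0.9918$, Eq.~\eqref{R} gives $\ln R(0.34)\approx0.006$ and $\ln R(0.35)\approx-0.021$. For $a=0.2587$ it gives $\ln R(0.79)\approx0.014$ and $\ln R(0.80)\approx-0.002$. In each case let $\epsilon_*$ be the unique root of $R=1$.

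\begin{theorem}\label{mlc}
Let $a=0.9918$, so that $0.34<\epsilon_*<0.35$.
\begin{enumerate}
\item[(i)] If $\epsilon>\epsilon_*$, global CS holds for every continuous force, and no conditional Lyapunov exponent is positive.
\item[(ii)] If $0\le\epsilon<\epsilon_*$, global CS fails for some pure sinusoidal force. It also fails for some periodic force with $|u|\le0.163$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) This is the worst-trajectory argument of \cite{PR,ML,BBM}. If $\epsilon>b$, then $e^2+d^2$ decays exponentially. Let $\epsilon_*<\epsilon\le b$. The polar angle increases strictly along $\Gamma$. So there is an even function $\rho(d,v)$, positively homogeneous of degree one on $v\ne0$, that equals $1$ on $\Gamma$. Along \eqref{sw}, $\dot\rho$ is a positive multiple of $-(\kappa-\kappa_\Gamma)ve$, where $\kappa_\Gamma=k+c$ if $ve<0$ and $\kappa_\Gamma=k$ if $ve>0$. Hence $\dot\rho\le0$.

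The axis $v=0$ is crossed only counterclockwise, and each crossing multiplies $\rho$ by $R<1$. This proves stability, and also convergence if there are infinitely many crossings. Otherwise $d$ is eventually monotone and bounded, so $v$ is integrable and Lipschitz, and $v\to0$. The equation for $\dot v$ then forces $d\to0$.

(ii) For $\epsilon<b-a$, the error matrix on the nonconducting solution of Sec.~\ref{sec:2} has positive trace. So let $b-a\le\epsilon<\epsilon_*$ and $T=\tau_1+\tau_0$. We construct a $T$-periodic drive that conducts exactly on $(0,\tau_1)$.

The drive equations are $L_1z=u-D$ for $z>0$ and $L_0z=u-D$ for $z<0$, where
\[
L_jz=\ddot z+(a-b+jc)\dot z+(D+jac)z,\qquad D=-0.035\ldots
\]
Both operators have real characteristic roots. Hence their Dirichlet problems are uniquely solvable and have negative Green functions. Let
\[
\Theta(t)=\Theta_0+\Theta_1\cos(2\pi t/T)+\Theta_2\sin(2\pi t/T).
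\]
Solve $L_1z=\Theta$ on $[0,\tau_1]$ and $L_0z=\Theta$ on $[\tau_1,T]$, with zero boundary values. Continuity of $\dot z$ at $\tau_1$ and at $0\equiv T$ imposes two homogeneous linear conditions on three coefficients. So some $\Theta\not\equiv0$ gives a periodic $C^1$ function $z$. By piecewise analyticity, $z$ has finitely many zeros in a period.

We claim that $0$ and $\tau_1$ are its only zeros and that they are simple. Three facts are used.
\begin{itemize}
\item $\Theta$ changes sign at most twice around a period.
\item Between consecutive zeros of $z$, $\Theta$ somewhere has the sign opposite to $z$, by the sign of the Green function.
\item Arbitrarily close to a zero with $\dot z=0$, on either side, $\Theta$ takes the sign of $z$, by variation of constants.
\end{itemize}
Suppose $z=\dot z=0$ at a point, and let $s$ be the sign of $z$ just before it. If $z$ changes sign there, $\Theta$ takes the signs $-s,s,-s,s$ on the two adjacent arcs, which is impossible. If it does not, $\Theta$ takes the signs $-s,s,-s$ on these arcs. A fourth sign $s$ then comes from an arc on which $z$ has sign $-s$. If there is no such arc, it comes from another zero, which must also have $\dot z=0$. This is again impossible. So all zeros are simple. By the second fact, $\Theta$ changes sign at least as often as $z$, and the claim follows.

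Replacing $(z,\Theta)$ by $(-z,-\Theta)$ if necessary, we have $z>0$ on $(0,\tau_1)$ and $z<0$ on $(\tau_1,T)$. Integration over a period gives
\[
T\Theta_0=(D+ac)\int_0^{\tau_1}z+D\int_{\tau_1}^Tz>0,
\]
because $D<0<D+ac$. For every $\delta>0$, $x=1+\delta z$ solves the drive equations with $u=D+\delta\Theta$. The choice $\delta=-D/\Theta_0$ makes $u$ a pure sinusoid, and a small $\delta$ gives $|u|\le0.163$. The crossings of $x=1$ are transversal, so the period map of the error is differentiable at zero. The linearized error follows $\Gamma$ and has the multiplier $-R$, with $R>1$. The synchronized state is therefore unstable.
\end{proof}

Part (i) excludes the upper bound $13.9549$ reported in \cite{S}.

Eq.~\eqref{sw} also explains the table in the Introduction. Passivity requires $\epsilon\ge b$, and the circle criterion requires $k(k+c)>\big(\sqrt{\Omega^2+a(k+c)}-\sqrt{\Omega^2+ak}\,\big)^2$. For $b-a<\epsilon<\epsilon_*$, repetition of $\Gamma$ gives a growing solution of \eqref{sw}. No argument that uses only the bounds on $\kappa$ can prove synchronization in that range, whatever Lyapunov function it employs. In the Inaba-Mori case, Theorem~\ref{main} covers the whole of that range.

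\section{Conclusion}

At the Inaba-Mori parameters, a single nonconducting solution of the drive decides global synchronization. Every resistor network of responses synchronizes globally exactly when that solution is transversally stable, that is, when $\epsilon\mu>b-a$. At the MLC parameters, the threshold for two circuits that is uniform over sinusoidal forces is the root of $R(\epsilon)=1$. In both cases strong coupling of the capacitor voltages always synchronizes, and the other three schemes never do so globally.

Some questions remain open. For the single force $0.163\sin0.827t$, the MLC threshold is only shown to lie between $0.0518$ and $\epsilon_*$. Local stability along typical chaotic trajectories may begin below the global thresholds, as the computations in \cite{S} indicate. Networks without a drive, or with directed links between responses, are not covered.

\end{document}
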